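\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}

\begin{document}

\title{A short proof of bi-exactness for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-10mm}

\begin{abstract}
We give a short and elementary proof of Oyakawa's theorem that a finitely generated relatively hyperbolic group is bi-exact exactly when its peripheral subgroups are. The map into probability measures that witnesses bi-exactness is written down explicitly, as a normalized sum of two functions. The first function alone yields the recent theorem of Chifan, Toyosawa and Yang on relative bi-exactness.
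\end{abstract}

\section{Introduction}
\blfootnote{\textbf{MSC} Primary: 20F65. Secondary: 20F67, 46L10.}
\blfootnote{\textbf{Key words and phrases}: bi-exact groups, relatively hyperbolic groups, fine graphs.}

A countable group $G$ is \emph{exact} when some compact Hausdorff space carries a topologically amenable $G$-action. Following Ozawa \cite{OzK}, an exact group $G$ is called \emph{bi-exact} when some map $\mu\colon G\to\Prob(G)$ satisfies
\begin{equation}\label{Eq:S}
\lim_{x\to\infty}\|\mu(sxt)-s.\mu(x)\|_1=0\qquad\text{for all } s,t\in G.
\end{equation}
The interest in this condition comes from von Neumann algebras, where it leads to solidity \cite{OzS} and to unique prime factorization \cite{OP}.

Amenable groups and hyperbolic groups are bi-exact (cf.\ \cite{BO}), and so are groups hyperbolic relative to amenable subgroups \cite[Proposition 12]{OzB}. The purpose of this paper is to give a simple proof of the following generalization.

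\begin{thm}[Oyakawa \cite{Oya}]\label{Thm:main}
Let $G$ be a finitely generated group that is hyperbolic relative to subgroups $\{H_\lambda\}_{\lambda\in\Lambda}$. Then bi-exactness of $G$ is equivalent to bi-exactness of every $H_\lambda$.
\end{thm}

With a few more lines, the argument also gives the next result, which was stated as a conjecture in \cite{Oya} and settled recently.

\begin{thm}[Chifan--Toyosawa--Yang \cite{CTY}]\label{Thm:relative}
Let $G$ be a finitely generated group that is hyperbolic relative to exact subgroups $\{H_\lambda\}_{\lambda\in\Lambda}$. Then $G$ is bi-exact relative to $\{H_\lambda\}_{\lambda\in\Lambda}$.
\end{thm}

We know of two earlier routes to Theorem \ref{Thm:main}. Oyakawa characterizes bi-exactness by proper arrays and builds two arrays, one from the homological bicombing of Mineyev and Yaman \cite{MY} and one from the separating cosets of Hull and Osin \cite{HO}. Alternatively, one can combine Theorem \ref{Thm:relative} with a theorem of Kunnawalkam Elayavalli and Yang \cite{KEY}, which upgrades bi-exactness relative to almost malnormal bi-exact subgroups to bi-exactness. The proof of Theorem \ref{Thm:relative} in \cite{CTY} starts from Oyakawa's first array and then analyzes boundary actions along a filtration of $\ell^\infty(G)$. Thus both routes depend on the bicombing.

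We verify (\ref{Eq:S}) directly, with no bicombings, arrays, separating cosets or boundaries. An array must change by a bounded amount when $x$ is replaced by $sxt$, and this requires precise cancellation along a geodesic from $1$ to $x$. We allow a bounded error at \emph{every} vertex of the geodesic, and compensate with a function whose norm is superlinear in the length of the geodesic. Its value at $g\in G$ is simply the distance by which the endpoints must be moved to push the geodesic away from $g$. Exactness of $G$ is quoted from \cite{OzB}, as it is in \cite{Oya}. The construction of $\mu$ is carried out in full from the definition of relative hyperbolicity.

Several ideas are borrowed. The division into a hyperbolic part and a peripheral part, the latter being a sum over the cosets met by a geodesic, is Oyakawa's, and such sums go back to \cite{HO}. Varying the endpoints of geodesics to gain almost invariance is familiar from proofs of boundary amenability \cite{Ka,OzB}. Our first function is an instance of the usual way to turn an open cover into Lipschitz functions, by taking distances to complements. Normalizing an $\ell^1$-valued map whose defect is small compared with its norm is also standard (cf.\ \cite[Section 15.3]{BO}). What we contribute is the first function and its use to absorb the errors of the second.

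Section \ref{Sec:prelim} contains the definitions and proofs of the standard geometric facts that we need. After an overview in Section \ref{Sub:overview}, the two functions are constructed in Sections \ref{Sub:first} and \ref{Sub:second}. Theorems \ref{Thm:main} and \ref{Thm:relative} are deduced in Sections \ref{Sub:proof} and \ref{Sub:relative}.

\section{Preliminary}\label{Sec:prelim}

\subsection{Bi-exact groups}

We write $\|\cdot\|$ for the $\ell^1$-norm and $\ell^1_+(G)$ for the set of non-negative summable functions on $G$, with the action $(s.f)(g)=f(s^{-1}g)$. For nonzero $f,f'\in\ell^1_+(G)$, the triangle inequality gives
\begin{equation}\label{Eq:normalize}
\left\|\frac{f}{\|f\|}-\frac{f'}{\|f'\|}\right\|\le\frac{2\|f-f'\|}{\|f\|}.
\end{equation}
The only results we use without proof are the following two facts about exactness.

\begin{thm}\label{Thm:exact}
\begin{itemize}
\item[(1)] \emph{(cf.\ \cite{BO})} Every subgroup of an exact group is exact.
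\item[(2)] \emph{\cite[Corollary 3]{OzB}} A finitely generated group that is hyperbolic relative to exact subgroups is exact.
\end{itemize}
\end{thm}

\subsection{Relatively hyperbolic groups}

Let $G$ be a group with a finite symmetric generating set $X$, and let $\{H_\lambda\}_{\lambda\in\Lambda}$ be a finite family of subgroups. The \emph{coned-off Cayley graph} $\hG$ is obtained from the Cayley graph of $(G,X)$, taken without loops or multiple edges, by adding a \emph{cone vertex} $P$ for each coset $P\in\bigsqcup_\lambda G/H_\lambda$ and joining it by an edge to each element of that coset. The group $G$ acts on $\hG$, and every edge has an endpoint in $G$.

An \emph{arc} is a path with no repeated vertex, and a \emph{circuit} is a closed path with no repeated vertex other than its common endpoints. A graph is \emph{fine} if each edge lies on only finitely many circuits of each length \cite{Bow}. We use the same definition of relative hyperbolicity as \cite{Oya}.

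\begin{defn}
The group $G$ is \emph{hyperbolic relative to} $\{H_\lambda\}_{\lambda\in\Lambda}$ if $\hG$ is fine and Gromov hyperbolic.
\end{defn}

From now on we assume that this holds. Let $d$ be the word metric on $G$, let $|g|=d(1,g)$, and let $B_r=\{g\in G\mid |g|\le r\}$. Let $\hd$ be the graph metric of $\hG$, so that $\hd\le d$ on $G$. Geodesics are always taken in $\hG$. Fix an integer $\delta\ge1$ such that each vertex on a side of a geodesic triangle is within $\hd$-distance $\delta$ of a vertex on one of the other two sides.

Choose a geodesic $[1,x]$ from $1$ to $x$ for each $x\in G$, and put
\[
[a,b]=a[1,a^{-1}b],\qquad I(a,b)=\{g\in G\mid g\text{ is a vertex of }[a,b]\}
\]
for $a,b\in G$. Then $[ga,gb]=g[a,b]$ for all $g\in G$. Since cone vertices are never adjacent,
\begin{equation}\label{Eq:count}
\tfrac12\hd(a,b)\le |I(a,b)|\le \hd(a,b)+1.
\end{equation}
Two pairs $(a,b),(a',b')\in G\times G$ are \emph{$m$-close} if $d(a,a')\le m$ and $d(b,b')\le m$. In that case $\hd(a',b')\le\hd(a,b)+2m$.

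\subsection{Thin triangles and coset penetration}

Nothing in this section is new. Lemma \ref{Lem:thin} is the version for $\hG$ of \cite[Theorem 3.26]{Os}, and Lemma \ref{Lem:BCP} is Farb's bounded coset penetration property \cite{Fa}. For completeness we prove both by finding short circuits, as in \cite{Bow} and \cite[Lemma 7]{OzB}.

\begin{lem}\label{Lem:fine}
For every $n$ there is a constant $\theta(n)$ with the following properties.
\begin{itemize}
\item[(1)] If $u,v\in G$ lie on a circuit of length at most $n$, then $d(u,v)\le\theta(n)$.
\item[(2)] If $u,v\in G$ are adjacent to a cone vertex $P$ and are joined by a path of length at most $n-2$ that avoids the vertex $P$, then $d(u,v)\le\theta(n)$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), translate $u$ to $1$. The vertex $1$ has finite valence, so by fineness it lies on only finitely many circuits of length at most $n$. For (2), if $u\ne v$, erase loops from the path, close it up through $P$, and apply (1).
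\end{proof}

\begin{lem}\label{Lem:thin}
There is a constant $D$ such that, in every geodesic triangle of $\hG$, each element of $G$ on one side is within word distance $D$ of an element of $G$ on one of the other two sides. The corners of the triangle may be cone vertices.
\end{lem}

\begin{proof}
Let $g\in G$ lie on the side $\gamma$. Let $W$ be the union of the other two sides and $c$ their common corner. We may assume $g\notin W$. Put $r=2\delta+1$, and let $U$ be the $\hd$-ball of radius $r$ about $g$. By Lemma \ref{Lem:fine} (1), it is enough to find a circuit of length at most $11r$ that contains $g$ and an edge of $W$.

Walk from $g$ along $\gamma$ in each direction for $\delta+1$ steps, to a vertex $y_\pm$, and continue to $W$ by a geodesic of length at most $\delta$. (If an end of $\gamma$ is reached earlier, stop there.) These two paths meet only at $g$, because the $\delta$-ball about $y_\pm$ misses the opposite path. Erasing loops and stopping at the first vertex of $W$, we obtain arcs $\alpha_\pm\subset U$ of length at most $r$ that meet each other only at $g$ and meet $W$ only at their endpoints $z_\pm$. Note that $0<\hd(z_-,z_+)\le 2r$.

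Next we join $z_-$ to $z_+$ by a path $\omega$ of length at most $9r$, all of whose edges meeting $U$ are edges of $W$. If $z_-$ and $z_+$ lie on one side, take the segment between them. Otherwise let $\sigma_\pm\subset W$ be the segment from $z_\pm$ to $c$, and follow $\sigma_-$ for $3r$ steps to a vertex $y$. (If $c$ is reached earlier, just return along $\sigma_+$.) The vertex $y$ is at distance at least $r>\delta$ from a geodesic between $z_-$ and $z_+$, so some path of length at most $\delta$ joins it to $\sigma_+$. This path stays at distance at least $2r-\delta>r$ from $g$, so it misses $U$. Cross along it and return to $z_+$ along $\sigma_+$. The total length is at most $3r+\delta+(5r+\delta)\le 9r$.

After erasing loops, $\omega$ is an arc that begins with an edge of $W$ and meets $\alpha_-\cup\alpha_+$ only at $z_\pm$. Hence $\alpha_-\cup\omega\cup\alpha_+$ is the required circuit.
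\end{proof}

For an integer $m\ge0$, put $L_m=2D+\max_{s\in B_m}\operatorname{diam}_d I(1,s)$. Thus, if $d(a,a')\le m$, every element within word distance $2D$ of $I(a,a')$ is within word distance $L_m$ of both $a$ and $a'$.

\begin{cor}\label{Cor:quad}
Let $(a,b)$ and $(a',b')$ be $m$-close, and let $g\in I(a,b)$. Then $d(g,I(a',b'))\le L_m$. If $d(g,\{a,b\})>L_m$, then $d(g,I(a',b'))\le 2D$.
\end{cor}

\begin{proof}
Cut the quadrilateral by the diagonal $[a,b']$ and apply Lemma \ref{Lem:thin} twice. It shows that $g$ is within word distance $2D$ of $I(a,a')\cup I(a',b')\cup I(b,b')$, and both claims follow.
\end{proof}

\begin{lem}\label{Lem:BCP}
For every $m$ there is a constant $R$ with the following property. Let $(a,b)$ and $(a',b')$ be $m$-close, and let $(u,P,v)$ be a subpath of $[a,b]$ with $P$ a cone vertex.
\begin{itemize}
\item[(1)] If $P$ is not a vertex of $[a',b']$, then $d(u,v)\le R$.
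\item[(2)] If $(u',P,v')$ is a subpath of $[a',b']$, then $d(u,u')\le R$ and $d(v,v')\le R$.
\end{itemize}
\end{lem}

\begin{proof}
Put $L=L_m$ and $R=\theta(4L+4)$. By Lemma \ref{Lem:fine} (2), it suffices to join the two elements in question by a path of length at most $4L+2$ that avoids $P$. Every path in the Cayley graph avoids $P$.

(1) By Corollary \ref{Cor:quad}, paths of length at most $L$ in the Cayley graph join $u$ and $v$ to $[a',b']$. Connect their ends along $[a',b']$, which takes at most $2L+2$ steps.

(2) Apply Lemma \ref{Lem:thin} to the triangle formed by $[a,a']$ and the initial segments of $[a,b]$ and $[a',b']$ up to $P$. It gives $z\in I(a',b')$ preceding $P$ with $d(u,z)\le L$; here we take $z=a'$ if $u$ is within $D$ of $I(a,a')$. Go from $u$ to $z$ in the Cayley graph, and then to $u'$ along $[a',b']$. The second part has length $\hd(z,P)-1\le L$. The terminal segments give the bound for $v$ and $v'$ in the same way.
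\end{proof}

\section{Main theorem}

Finite groups are bi-exact, so we assume that $G$ is infinite. A map $\zeta\colon G\times G\to\ell^1_+(G)$ is called \emph{equivariant} if $\zeta(ga,gb)=g.\zeta(a,b)$ for all $g,a,b\in G$.

\subsection{Overview of proof}\label{Sub:overview}

For an equivariant map $\zeta$ we have $s.\zeta(1,x)=\zeta(s,sx)$, and the pairs $(s,sx)$ and $(1,sxt)$ are close independently of $x$. So we want $\zeta(a,b)$ to change little, compared with its norm, when $a$ and $b$ move a bounded distance. Two special cases suggest what to do.

If $G$ is hyperbolic and $\Lambda$ is empty, then moving $a$ and $b$ by $m$ leaves the geodesic in the $2D$-neighborhood of its old position, except near the ends. Give each $g\in G$ a weight equal to the amount of movement needed to take the geodesic farther than $2D$ from $g$. The weights are $1$-Lipschitz in $(a,b)$, their support has linear size, and most weights along a long geodesic are large. This already proves (\ref{Eq:S}).

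If $G$ is a free product of bi-exact groups and $x=h_1\cdots h_n$ is in normal form, it is natural to add up the measures that the factors assign to the syllables $h_i$, translated by $h_1\cdots h_{i-1}$ and weighted by $|h_i|$. In a general relatively hyperbolic group the syllables are only defined up to bounded error, so this sum acquires an additional error of order $\hd(1,x)$. That error is negligible once the first function is added.

\subsection{First function}\label{Sub:first}

For $a,b,g\in G$, define
\[
\xi(a,b)(g)=\min\big\{\max\{d(a,a'),d(b,b')\}\;\big|\; a',b'\in G,\ d(g,I(a',b'))>2D\big\}.
\]
The set is non-empty, because we can take $a'=b'$ far from $g$. The function $\xi(a,b)$ is positive exactly on the $2D$-neighborhood of $I(a,b)$ in the word metric. In particular it is nonzero and finitely supported, and $\xi\colon G\times G\to\ell^1_+(G)$ is clearly equivariant. By Corollary \ref{Cor:quad},
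\begin{equation}\label{Eq:large}
\xi(a,b)(g)>m\qquad\text{whenever } g\in I(a,b)\text{ and } d(g,\{a,b\})>L_m.
\end{equation}

\begin{prop}\label{Prop:first}
\begin{itemize}
\item[(1)] For every $m$ there is a constant $K$ such that all $m$-close pairs satisfy
\[\|\xi(a,b)-\xi(a',b')\|\le K(\hd(a,b)+1).\]
\item[(2)] For every positive integer $k$ there is a constant $C_k$ such that $\|\xi(a,b)\|\ge k\,\hd(a,b)-C_k$ for all $a,b\in G$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The number $\xi(a,b)(g)$ is the distance in $G\times G$ from $(a,b)$ to a set that depends only on $g$. Hence $\xi(a,b)$ and $\xi(a',b')$ differ by at most $m$ at each point. By (\ref{Eq:count}), their supports together have at most $|B_{2D}|\,(2\hd(a,b)+2m+2)$ points.

(2) By (\ref{Eq:large}), the function $\xi(a,b)$ exceeds $2k$ at all but at most $2|B_{L_{2k}}|$ points of $I(a,b)$. By (\ref{Eq:count}), we can take $C_k=4k|B_{L_{2k}}|$.
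\end{proof}

\subsection{Second function}\label{Sub:second}

Suppose that each $H_\lambda$ has a map $\mu_\lambda\colon H_\lambda\to\Prob(H_\lambda)\subset\Prob(G)$ satisfying (\ref{Eq:S}) for $H_\lambda$. Define an equivariant map $\eta\colon G\times G\to\ell^1_+(G)$ by
\[
\eta(a,b)=\sum_{(u,P,v)} d(u,v)\; u.\mu_{\lambda(P)}(u^{-1}v).
\]
The sum runs over the subpaths $(u,P,v)$ of $[a,b]$ with $P$ a cone vertex, and $\lambda(P)$ is the index with $P\in G/H_{\lambda(P)}$. All terms are non-negative, so $\|\eta(a,b)\|=\sum_{(u,P,v)}d(u,v)$.

\begin{prop}\label{Prop:second}
\begin{itemize}
\item[(1)] For every $m$ and every $\eps>0$ there is a constant $K$ such that all $m$-close pairs satisfy
\[\|\eta(a,b)-\eta(a',b')\|\le\eps\|\eta(a,b)\|+K(\hd(a,b)+1).\]
\item[(2)] $\|\eta(a,b)\|\ge d(a,b)-\hd(a,b)$ for all $a,b\in G$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Take $R$ from Lemma \ref{Lem:BCP}. Since $\Lambda$ and $B_R$ are finite, there is $N$ such that $\|\mu_\lambda(sht)-s.\mu_\lambda(h)\|\le\eps$ for all $\lambda\in\Lambda$ and $s,t,h\in H_\lambda$ with $|s|,|t|\le R$ and $|h|>N$. We compare the two sums one cone vertex at a time.

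If $P$ lies on only one of $[a,b]$ and $[a',b']$, its term has norm at most $R$ by Lemma \ref{Lem:BCP} (1). Suppose that $P$ lies on both, with subpaths $(u,P,v)$ and $(u',P,v')$, and let $\lambda=\lambda(P)$. The elements $s=(u')^{-1}u$, $h=u^{-1}v$ and $t=v^{-1}v'$ belong to $H_\lambda$, and $|s|,|t|\le R$ by Lemma \ref{Lem:BCP} (2). After translation by $(u')^{-1}$, the difference of the two terms has norm
\begin{align*}
\big\|\,|sht|\,\mu_\lambda(sht)-|h|\,s.\mu_\lambda(h)\big\|
&\le 2R+|h|\,\|\mu_\lambda(sht)-s.\mu_\lambda(h)\|\\
&\le 2R+2N+\eps\, d(u,v).
\end{align*}
The two geodesics together have at most $\hd(a,b)+m$ cone vertices. Summing over them proves (1).

(2) Each edge of $[a,b]$ either joins two elements at word distance $1$ or belongs to a subpath $(u,P,v)$. So (2) is the triangle inequality for $d$.
\end{proof}

\subsection{Proof of main theorem}\label{Sub:proof}

\begin{prop}\label{Prop:if}
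If every $H_\lambda$ is bi-exact, then so is $G$.
\end{prop}

\begin{proof}
The group $G$ is exact by Theorem \ref{Thm:exact} (2). Put
\[
\zeta=\xi+\eta,\qquad \mu(x)=\frac{\zeta(1,x)}{\|\zeta(1,x)\|}\in\Prob(G).
\]
By Propositions \ref{Prop:first} (2) and \ref{Prop:second} (2), for every positive integer $k$ we have
\[
\|\zeta(1,x)\|=\|\xi(1,x)\|+\|\eta(1,x)\|\ge k\,\hd(1,x)+|x|-C_{k+1}.
\]
This is at least $k(\hd(1,x)+1)$ for all but finitely many $x$. Therefore
\begin{equation}\label{Eq:superlinear}
\lim_{x\to\infty}\frac{\hd(1,x)+1}{\|\zeta(1,x)\|}=0.
\end{equation}
Fix $s,t\in G$ and $\eps>0$. The pairs $(s,sx)$ and $(1,sxt)$ are $\max\{|s|,|t|\}$-close, and $\zeta(s,sx)=s.\zeta(1,x)$. By Propositions \ref{Prop:first} (1) and \ref{Prop:second} (1), there is $K$ independent of $x$ with
\[
\|\zeta(1,sxt)-s.\zeta(1,x)\|\le\eps\|\zeta(1,x)\|+K(\hd(1,x)+1).
\]
Now (\ref{Eq:normalize}) and (\ref{Eq:superlinear}) give $\limsup_{x\to\infty}\|\mu(sxt)-s.\mu(x)\|\le2\eps$. Since $\eps$ was arbitrary, (\ref{Eq:S}) holds.
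\end{proof}

\begin{lem}\label{Lem:subgroup}
If $G$ is bi-exact, then so is every subgroup $H$ of $G$.
\end{lem}

\begin{proof}
The group $H$ is exact by Theorem \ref{Thm:exact} (1). A choice of right coset representatives gives a map $\pi\colon G\to H$ with $\pi(hg)=h\pi(g)$ for $h\in H$ and $g\in G$. The push-forward $\pi_*\colon\Prob(G)\to\Prob(H)$ is $H$-equivariant and does not increase distances. So if $\mu$ satisfies (\ref{Eq:S}) for $G$, then $\pi_*\circ\mu|_H$ satisfies it for $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Proposition \ref{Prop:if} gives one implication and Lemma \ref{Lem:subgroup} gives the other.
\end{proof}

\subsection{Relative bi-exactness}\label{Sub:relative}

This section is not needed for Theorem \ref{Thm:main}. Call a subset of $G$ \emph{small} if it is covered by a finite set and finitely many sets of the form $gH_\lambda g'$ with $g,g'\in G$. The group $G$ is \emph{bi-exact relative to} $\{H_\lambda\}_{\lambda\in\Lambda}$ if it is exact and there is $\mu\colon G\to\Prob(G)$ such that $\{x\mid\|\mu(sxt)-s.\mu(x)\|>\eps\}$ is small for all $s,t\in G$ and $\eps>0$ (cf.\ \cite[Definition 15.1.2]{BO}).

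\begin{proof}[Proof of Theorem \ref{Thm:relative}]
Again $G$ is exact by Theorem \ref{Thm:exact} (2). Put $\mu(x)=\xi(1,x)/\|\xi(1,x)\|$. By Proposition \ref{Prop:first} (1) and (\ref{Eq:normalize}), it suffices to show that, for each positive integer $k$, the elements $x\neq1$ with $\|\xi(1,x)\|<k(\hd(1,x)+1)$ form a small set.

For such $x$, Proposition \ref{Prop:first} (2) gives $\hd(1,x)<C_{k+1}+k$. Hence $\|\xi(1,x)\|<m$ for an integer $m$ depending only on $k$. By (\ref{Eq:large}), we have $I(1,x)\subset B\cup xB$, where $B=B_{L_m}$. Let $v$ be the first element of $I(1,x)\setminus\{1\}$ along $[1,x]$ that lies in $xB$, and let $u$ be the preceding element of $I(1,x)$. Then $u\in B$ and $u^{-1}v\in X\cup\bigcup_\lambda H_\lambda$. Thus $x$ lies in the small set $B\,(X\cup\bigcup_\lambda H_\lambda)\,B$.
\end{proof}

\end{document}
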